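\documentclass[11pt]{amsproc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{restateM}{Theorem~\ref{thm:M}}
\newtheorem*{restateS}{Theorem~\ref{thm:S}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Hb}{\mathrm{H}_{\mathrm b}}
\newcommand{\Hbr}{\overline{\mathrm{H}}{}_{\mathrm b}}
\newcommand{\EHbr}{\overline{\mathrm{EH}}{}_{\mathrm b}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\disk}{\mathbb{D}^2}
\newcommand{\F}{\mathrm{F}}
\newcommand{\tr}{\mathbf{tr}}
\newcommand{\rto}{\rightsquigarrow}
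\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dev}{dev}
\DeclareMathOperator{\Int}{int}

\title{Bounded cohomology of transformation groups beyond the transfer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Nitsche showed that $\EHbr^d(\Homeo_{\vol,0}(M))$, for certain compact manifolds $M$, and $\EHbr^d(\Diff_\vol(\disk,\partial\disk))$ are infinite-dimensional if $d=3$ or $d\geq2$ is even. Brandenbursky extended this to all $d\geq2$. Their classes are transferred from fundamental groups of configuration spaces. We prove that in every degree $d\geq3$ these spaces remain infinite-dimensional modulo the closed span of all such transferred classes. If $\dim M\geq3$, one can divide by all cup products as well, and the hypothesis on $\pi_1(M)$ can be weakened to a condition on its bounded cohomology in one degree. The new classes come from a nonlinear operation built on the function $x\log|x|$.
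\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension at least $2$ and volume $1$, possibly with boundary. We write $\Homeo_{\vol,0}(M)$ for the group of volume-preserving homeomorphisms isotopic to the identity. The subgroup $\Diff_{\vol,0}(M,\partial M)$ consists of the volume-preserving diffeomorphisms that are joined to the identity by a smooth isotopy with compact support in $\Int M$. Throughout, $G$ is any group with
\[\Diff_{\vol,0}(M,\partial M)\leq G\leq\Homeo_{\vol,0}(M),\]
regarded as a discrete group.

Gambaudo and Ghys \cite{GG} obtained quasimorphisms by averaging braid invariants over the space $C_k$ of ordered configurations of $k$ points in $\Int M$. Brandenbursky and Marcinkowski \cite{BM} and Kimura \cite{Kimura} developed this into transfer maps $\Hb^*(\pi_1(C_k))\to\Hb^*(G)$, and proved in many cases that the exact reduced bounded cohomology $\EHbr^3(G)$ is infinite-dimensional. Nitsche \cite[Theorems 4.2 and 4.3]{Nitsche} added all positive even degrees in two situations: when $\dim M\geq3$ and $\pi_1(M)$ surjects onto the free group $\F_2$, and when $G=\Diff_\vol(\disk,\partial\disk)$.

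Recently Brandenbursky \cite{Bra} reached all degrees $d\geq2$, for a larger class of fundamental groups and for area-preserving diffeomorphisms of the disk and of closed orientable surfaces. Monod and Zhou \cite{MZ} then proved that $\Hb^d(\F_2)$ is infinite-dimensional for all $d\geq2$, which gives the transfer new input in every degree.

These lower bounds for $\EHbr^d(G)$ are all bounds for the image of the transfer. Here we show that its cokernel is large too. Let $T^d\subset\Hbr^d(G)$ be the span of the images of the transfers from $\pi_1(C_k)$ for all $k\geq1$. Let $D^d\subset\Hbr^d(G)$ be the span of all cup products of two classes of positive degree. We say that $\EHbr^d(G)$ \emph{contains $\ell^\infty$ modulo} a subspace $V\subset\Hbr^d(G)$ if there are a bounded linear map $J\colon\ell^\infty\to\EHbr^d(G)$ and a constant $\kappa>0$ with
\[\|J(a)-v\|\geq\kappa\|a\|_\infty\qquad\text{for all }a\in\ell^\infty,\ v\in V.\]
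The image of $\EHbr^d(G)$ in the quotient by the closure of $V$ then has dimension at least $2^{\aleph_0}$.

An \emph{$\ell^1$-family} of degree $m\geq2$ on a group is a sequence of bounded $m$-cocycles $u_i$ such that $\sum_i|u_i|$ is bounded and $\inf_i\|[u_i]\|>0$. A family of degree $2$ exists as soon as $\Hb^2$ contains a copy of $c_0$. It exists in particular on every group that surjects onto an acylindrically hyperbolic group or onto a non-ascending HNN extension, such as $\F_2$ or the Baumslag--Solitar group $\mathrm{BS}(2,3)$.

\begin{restateM}
Assume that $\dim M\geq3$ and that $\pi_1(M)$ has an $\ell^1$-family of degree $m$. Then $\EHbr^d(G)$ contains $\ell^\infty$ modulo $T^d+D^d$ for every $d>m$. In particular, this holds for all $d\geq3$ if $\pi_1(M)$ surjects onto $\F_2$.
\end{restateM}

\begin{restateS}
If $M$ is an orientable surface, then $\EHbr^d(G)$ contains $\ell^\infty$ modulo $T^d$ for every $d\geq3$. In particular, this holds for $G=\Diff_\vol(\disk,\partial\disk)$.
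\end{restateS}

The classes are explicit. If $U_i$ denotes the transfer of $u_i$, then in degree $m+1$ they are represented by sums
\[\sum_i a_i\,\delta\big(U_i\log|U_i|\big)\]
with bounded coefficients. Each summand is the coboundary of a bounded cochain, but the sum in general is not. Iterating this operation gives all higher degrees. Under Nitsche's hypotheses the only input is thus a sequence of counting quasimorphisms.

The formula comes from Banach space theory, where Ribe \cite{Ribe} used it to construct a non-locally convex extension of $\ell^1$ by $\R$; see also Kalton \cite{Kalton}. A non-trivial second extension group of $\ell^1$ by $\R$ was found in \cite{CCCFG}. To detect our classes we combine the halving argument of that theory with the pushing maps of \cite{BM,Kimura} and the convex splitting of \cite{MZ}.

\section{Preliminaries in bounded cohomology}

For a simplicial set $K$ with face maps $d_t$, the bounded cohomology $\Hb^*(K)$ is the cohomology of $\ell^\infty(K_*)$ with $\delta=\sum_t(-1)^td_t^*$. It carries the seminorm $\|[c]\|=\inf_b\|c-\delta b\|_\infty$, and $\Hbr^*$ is the quotient by the classes of seminorm zero. A cocycle is \emph{exact} if it is the coboundary of a possibly unbounded cochain, and $\EHbr^*\subset\Hbr^*$ consists of the classes of exact cocycles. For a group $\Gamma$ we use the nerve $B\Gamma$, whose set of $p$-simplices is $\Gamma^p$. A cochain is \emph{normalized} if it vanishes on degenerate simplices. Base points and their degeneracies are denoted by $*$.

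The maps and homotopies in the normalization theorem and in the Eilenberg--Zilber theorem are finite combinations of simplicial operators, so they are bounded in each degree. We also use the following standard facts \cite{Frigerio}. Inner automorphisms act trivially on $\Hb^*(\Gamma)$. Restriction to a subgroup of finite index, or to a normal subgroup with amenable quotient, is isometric. If $Z\lhd\Gamma$ is amenable, then $\Hb^*(\Gamma/Z)\to\Hb^*(\Gamma)$ is an isometric isomorphism whose inverse is induced by a bounded cochain map.

\begin{definition}
An \emph{$\ell^1$-cocycle} is a normalized bounded cocycle $u=(u_i)_{i\in\N}$ with values in $\ell^1(\N)$. Its norm is $\|u\|=\sup_\sigma\sum_i|u_i(\sigma)|$. It is an \emph{$\ell^1$-family} if $\inf_i\|[u_i]\|>0$. A \emph{subfamily} is a subsequence.
\end{definition}

A bounded $\ell^1$-valued cocycle is the same as a bounded operator from $c_0$ to the bounded real cocycles, so it can be transported by bounded cochain maps. Hence normalization is no restriction, and a family on $\Gamma$ gives families on $\Gamma/Z(\Gamma)$ and on subgroups of finite index.

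\begin{lemma}\label{lem:families}
A group $\Gamma$ has an $\ell^1$-family of degree $2$ in each of these cases:
\begin{enumerate}[label=(\alph*)]
\item $\Hb^2(\Gamma)$ contains a subspace isomorphic to $c_0$;
\item $\Gamma$ surjects onto an HNN extension $\langle A,t\mid t^{-1}Ct=C'\rangle$ with $C\neq A\neq C'$;
\item $\Gamma$ surjects onto an acylindrically hyperbolic group.
\end{enumerate}
In (b) and (c) the family is $\delta q$ for a homogeneous quasimorphism $q\colon\Gamma\to\ell^1$.
\end{lemma}
\begin{proof}
(a) We have $\|b\|\leq\|\delta b\|$ for bounded $1$-cochains. So the coboundaries in degree $2$ form a copy of the injective Banach space $\ell^\infty(\Gamma)$, and are complemented in the cocycles. The embedding of $c_0$ therefore lifts to a bounded operator into the cocycles.

For (b) and (c) it suffices to find a homogeneous quasimorphism $q$ with values in $\ell^1$ whose coordinates have defect at least $1$. Indeed, this property pulls back along epimorphisms. It gives $\|[\delta q_i]\|\geq1/4$, because $q_i$ is the homogenization of $q_i-b$ for every bounded $b$, and homogenization increases the defect by a factor of at most $4$.

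(b) We use a variant of the split quasimorphisms of Rolli \cite{Rolli}. The signs of the letters $t^{\pm1}$ in a reduced form of $g$ depend only on $g$. For $i\geq2$ let $q'_i(g)$ be the number of maximal runs of plus signs of length $i$, minus the corresponding number for minus signs. Inverting a sign word changes the sign of $q'=(q'_i)$, and under concatenation $q'$ is additive up to an error of $\ell^1$-norm at most $3$. The sign words of $g,g',gg'$ have the form $xy,\ y^{-1}z,\ xz$, so $q'$ has defect at most $9$. Let $q$ be its homogenization. For $a\in A\setminus C'$ and $a'\in A\setminus C$ we have $q_i(t^iat^{-1}a')=1$, whereas $q_i(t^i)=q_i(at^{-1}a')=0$.

(c) An acylindrically hyperbolic group has a hyperbolically embedded subgroup $\F_2\times K$ with $K$ finite (\cite[Theorem 1.2]{Osin}, \cite[Theorem 2.24]{DGO}). Antisymmetric quasimorphisms with values in a normed space extend from a hyperbolically embedded subgroup to the whole group \cite[Theorem 4.2]{HO}. Extend the quasimorphism that (b) provides on $\F_2$, and homogenize.
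\end{proof}

\subsection*{Random maps}
Let $\M(X)$ be the set of means on a set $X$, that is, of positive functionals of norm one on $\ell^\infty(X)$. We write them as integrals. The product $\mu_1\otimes\dots\otimes\mu_N$ is defined by iterated integration, with the first variable outermost. It is affine in each factor and natural for coordinatewise maps. Its projection to a subset of the coordinates is the product of the corresponding factors.

For a simplicial set $L$, the sets $\M(L_p)$ form a simplicial set $\M(L)$. A \emph{random map} $f\colon K\rto L$ is a sequence of maps $K_p\to\M(L_p)$ that commute with the face maps. It induces the cochain map $f^*c(\tau)=\int c\,df(\tau)$, of norm one. Random maps can be composed by iterated integration, and their pointwise weak$^*$ limits along ultrafilters are random maps. For $\ell^1$-cocycles $U$ on $L$ and $V$ on $K$, both of degree $m$, put
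\[\dev_f(U,V)=\sup_{\tau\in K_m}\int\|U(\sigma)-V(\tau)\|_1\,df(\tau)(\sigma).\]
The triangle inequality gives $\dev_{f\circ f'}(U,V')\leq\dev_f(U,V)+\dev_{f'}(V,V')$.

\begin{theorem}[{Monod--Zhou \cite[Theorems 2.1 and 3.1 and their proofs]{MZ}}]\label{thm:MZ}
Let $\phi\colon\Pi\to Q$ be an epimorphism of groups. There is a mean $e$ on $\ker\phi$ such that $s(\phi(g))=e*g*e$ defines a homomorphism from $Q$ to the convolution semigroup $\M(\Pi)$. The mean $s(\gamma)$ is concentrated on $\phi^{-1}(\gamma)$, and $(\gamma_1,\dots,\gamma_p)\mapsto s(\gamma_1)\otimes\dots\otimes s(\gamma_p)$ is a random map $BQ\rto B\Pi$.
\end{theorem}

For $m\geq2$ let $\widetilde S^m$ be the sphere made of two $m$-simplices $\sigma_+,\sigma_-$ glued along their boundaries. Let $S^m$ be its quotient in which all vertices are identified.

\begin{lemma}\label{lem:spheres}
There is $\lambda_m>0$ with the following property. For every bounded $m$-cocycle $c$ on a simplicial set $K$ with one vertex, there is a simplicial map $f\colon S^m\to\M(K)$ with $f^*c(\sigma_+)-f^*c(\sigma_-)\geq\lambda_m\|[c]\|$.
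\end{lemma}
\begin{proof}
We may assume $\|[c]\|>0$. By Hahn--Banach there is a functional of norm one on $\ell^\infty(K_m)$ that kills the coboundaries and has the value $\|[c]\|$ on $c$. It is a cycle in the simplicial vector space $\ell^\infty(K_*)'$. By the normalization theorem it is homologous to an element $z$ all of whose faces vanish, with $\|z\|$ bounded in terms of $m$. In particular $z$ has total mass zero. Its Jordan decomposition is therefore $z=\frac12\|z\|(\mu_+-\mu_-)$ for two means $\mu_\pm$ with the same faces. Since $\M(K)$ has one vertex, we can put $f(\sigma_\pm)=\mu_\pm$.
\end{proof}

\subsection*{The transfer}
Let $\Gamma_k$ be the quotient of $\pi_1(C_k)$ by its center. These two groups have the same bounded cohomology. Lifting isotopies gives a right action of $G$ on the covering of $C_k$ with deck group $\Gamma_k$, and this action commutes with $\Gamma_k$ (see \cite[Section 4]{Nitsche}). A Borel section $x\mapsto\hat x$ of the covering defines a cocycle $\gamma\colon G\times C_k\to\Gamma_k$ by $\hat x.g=\gamma(g,x)\,\widehat{x.g}$. The transfer of a bounded cocycle $c$ on $\Gamma_k$ is
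\[\tr_k(c)(g_1,\dots,g_d)=\int_{C_k}c\big(\gamma(g_1,x),\gamma(g_2,x.g_1),\dots,\gamma(g_d,x.g_1\cdots g_{d-1})\big)\,dx.\]
Its class does not depend on the section \cite[Section 3]{Nitsche}. Applied coordinatewise, $\tr_k$ takes $\ell^1$-cocycles to $\ell^1$-cocycles. Since $C_{k+l}$ has full measure in $C_k\times C_l$, cup products of transferred classes are again transferred classes.

\section{The entropy operation}

Fix a partition $\N=\bigsqcup_{j\in\N}I_j$ into infinite sets, and let $h(x)=x\log|x|$, with $h(0)=0$. For a real cocycle $c$ and an $\ell^1$-cocycle $U$ define
\[\theta(c)=\delta(h\circ c),\qquad\Theta(U)_j=\sum_{i\in I_j}\theta(U_i).\]
Both operations commute with pullback along simplicial maps.

\begin{lemma}\label{lem:theta}
Let $U$ and $V$ be $\ell^1$-cocycles of degree $m$ on $L$ and $K$, respectively.
\begin{enumerate}
\item $\Theta(U)$ is an $\ell^1$-cocycle of degree $m+1$. For $\lambda>0$ we have $\theta(\lambda U_i)=\lambda\theta(U_i)$.
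\item For every $a\in\ell^\infty$ the cocycle $\sum_ja_j\Theta(U)_j$ is exact.
\item For every $\eta>0$ there is $C=C(m,\eta)$ such that every random map $f\colon K\rto L$ satisfies $\dev_f(\Theta U,\Theta V)\leq\eta\|V\|+C\dev_f(U,V)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider $\psi(x)=\sum_t(-1)^th(x_t)$ on the hyperplane $\sum_t(-1)^tx_t=0$ of $\R^{m+2}$, with the $\ell^1$-norm $|\cdot|$. Then $\theta(c)(\sigma)$ is the value of $\psi$ at $(c(d_t\sigma))_t$. The function $\psi$ is continuous. It is positively homogeneous, because $h(\lambda x)=\lambda h(x)+x\lambda\log\lambda$. Hence $|\psi(x)|\leq C_0|x|$, and so $\Theta(U)$ is a bounded cocycle with values in $\ell^1$. The faces of a degenerate simplex are degenerate, except possibly for two adjacent equal ones. Thus $\Theta(U)$ is normalized, which proves (1).

For (2), extend summation from $\ell^1$ to a linear functional on $\R^\N$. Put $a'_i=a_j$ for $i\in I_j$. Applying the functional to $(a'_i\,h\circ U_i)_i$ gives a primitive.

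For (3), we claim that for every $\eta'>0$ there is $C'$ with
\[|\psi(x)-\psi(y)|\leq\eta'|y|+C'|x-y|.\]
The case $y=0$ is clear, and otherwise we may assume $|y|=1$. If $|x-y|$ is small, the claim follows from uniform continuity on bounded sets. If not, it follows from $|\psi(x)-\psi(y)|\leq C_0(2+|x-y|)$. Now take $\eta'=\eta/(m+2)$, sum over the coordinates $i$, integrate, and use that $f$ commutes with the face maps.
\end{proof}

We test this operation on a model space. Let $Y_m=\bigvee_{i\in\N}S^m$, and let $\Pc_m\subset\M(Y_m)$ consist of the finitely supported probability measures. This simplicial set has one vertex. A \emph{type} of degree $m$ is a normalized $m$-cochain $\omega$ on $S^m$ with $\omega(\sigma_+)\neq\omega(\sigma_-)$; it is automatically a cocycle. Let $\omega_i$ be the cocycle on $Y_m$ that equals $\omega$ on the $i$-th sphere and vanishes elsewhere. On $\Pc_m$ we obtain an $\ell^1$-cocycle $\bar\omega$ and a normalized bounded $(m+1)$-cocycle $\vartheta_\omega$ by
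\[\bar\omega_i(\mu)=\int\omega_i\,d\mu,\qquad\vartheta_\omega=\sum_{i\in\N}\theta(\bar\omega_i).\]
A cocycle on $\Pc_m$, of any degree, is \emph{polynomial} if it has the form $\mu\mapsto\int\xi\,d\mu^{\otimes k}$ for some $k$ and some bounded cocycle $\xi$ on $(Y_m)^k$. Adding dummy variables shows that the polynomial cocycles form a vector space.

\begin{lemma}\label{lem:nontrivial}
For every type $\omega$ of degree $m$ there is $\kappa_\omega>0$ such that $\|[\vartheta_\omega-c]\|\geq\kappa_\omega$ for all polynomial $(m+1)$-cocycles $c$.
\end{lemma}
\begin{proof}
Define $\widetilde Y$ and $\widetilde\Pc$ like $Y_m$ and $\Pc_m$, but with $\widetilde S=\widetilde S^m$ in place of $S^m$. It suffices to prove the estimate after pulling back to $\widetilde\Pc$.

The chain complex of $\widetilde S$ relative to its base point is finite-dimensional in each degree and homotopy equivalent to $\R$ in degree $m$. Use the same equivalence on every sphere and apply the Eilenberg--Zilber theorem. This shows that the chain complex of $\widetilde Y^k$ is homotopy equivalent to a complex concentrated in the degrees divisible by $m$, by maps and homotopies that are bounded for the $\ell^1$-norm. As $m\geq2$, we get $\Hb^{m+1}(\widetilde Y^k)=0$. So on $\widetilde\Pc$ the cocycle $c$ is the coboundary of a bounded cochain.

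It remains to bound $E=\|\vartheta_\omega-\delta b\|$ from below for every bounded cochain $b$ on $\widetilde\Pc$. The sum $\Omega=\sum_ih\circ\bar\omega_i$ is finite on each simplex, and $\delta\Omega=\vartheta_\omega$. For a finitely supported sequence $x\geq0$ with $\|x\|_1\leq1$ define
\[g_x\colon\widetilde S\to\widetilde\Pc,\qquad g_x(\sigma)=\sum_ix_i\sigma^{(i)}+(1-\|x\|_1)*,\]
where $\sigma^{(i)}$ is the point mass at the copy of $\sigma$ in the $i$-th sphere. Let $z$ be the cycle $\sigma_+-\sigma_-$, and put $\Phi(x)=\langle\Omega-b,(g_x)_*z\rangle$.

Fix a chain $w$ in $\widetilde S\times\widetilde S$ whose boundary is the diagonal copy of $z$ minus its copies on the two axes. If $\|x+y\|_1\leq1$, the map
\[(\sigma,\tau)\mapsto\sum_ix_i\sigma^{(i)}+\sum_iy_i\tau^{(i)}+(1-\|x+y\|_1)*\]
restricts to $g_{x+y}$ on the diagonal and to $g_x$ and $g_y$ on the axes. Evaluating $\delta(\Omega-b)$ on the image of $w$ gives
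\begin{equation}\label{eq:additive}
|\Phi(x+y)-\Phi(x)-\Phi(y)|\leq\|w\|_1E.
\end{equation}

Let $x_A$ be the uniform probability vector on a finite set $A$. Suppose that $A$ is split into equal halves $A'$ and $A''$. Apply \eqref{eq:additive} to $x_A=\frac12x_{A'}+\frac12x_{A''}$, to $x_{A'}=\frac12x_{A'}+\frac12x_{A'}$, and likewise to $x_{A''}$. We obtain
\[\big|\Phi(x_A)-\tfrac12\Phi(x_{A'})-\tfrac12\Phi(x_{A''})\big|\leq2\|w\|_1E.\]
For $|A|=2^n$, induction yields $|\Phi(x_A)-2^{-n}\sum_{i\in A}\Phi(x_{\{i\}})|\leq2n\|w\|_1E$. On the other hand, with $\omega_\pm=\omega(\sigma_\pm)$, every finite non-empty $A$ satisfies
\[\langle\Omega,(g_{x_A})_*z\rangle=h(\omega_+)-h(\omega_-)-(\omega_+-\omega_-)\log|A|.\]
Therefore $|\omega_+-\omega_-|\,n\log2\leq2n\|w\|_1E+4\|b\|$. Letting $n\to\infty$ gives the bound $E\geq|\omega_+-\omega_-|\log2/(2\|w\|_1)$.
\end{proof}

Random maps out of $\Pc_m$ will be constructed by sampling. For an $\ell^1$-cocycle $u$ on $K$, define $u^{(N)}$ on $K^N$ by $u^{(N)}(x)=\frac1N\sum_tu(x_t)$. A sequence of bounded cochains $c_N$ on $K^N$ has \emph{finite order} if there are $k$ and $C$, and cocycles $c_{N,T}$ depending only on the coordinates in $T\subset\{1,\dots,N\}$, such that
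\begin{equation}\label{eq:order}
\Big\|c_N-\sum_{|T|\leq k}c_{N,T}\Big\|\to0,\qquad\sum_{|T|\leq k}\|c_{N,T}\|\leq C.
\end{equation}

\begin{lemma}\label{lem:sampling}
Let $u$ be an $\ell^1$-cocycle on $K$ and $\omega$ a type, both of degree $m$, and let $\eps\geq0$. Assume that:
\begin{enumerate}
\item $f\colon Y_m\to\M(K)$ is a simplicial map such that, for all $i$ and for the two simplices $\sigma=\sigma_\pm$ of the $i$-th sphere,
\[\Big|\int u_i\,df(\sigma)-\omega(\sigma)\Big|+\int\sum_{i'\neq i}|u_{i'}|\,df(\sigma)\leq\eps;\]
\item $F_N\colon K^N\rto L$ are random maps and $U$ is an $\ell^1$-cocycle on $L$ with $\limsup_N\dev_{F_N}(U,u^{(N)})\leq\eps$.
\end{enumerate}
Then there is $\Psi\colon\Pc_m\rto L$ with $\dev_\Psi(U,\bar\omega)\leq2\eps$, such that $\Psi^*c$ is polynomial for every bounded cocycle $c$ for which $(F_N^*c)_N$ has finite order.
\end{lemma}
\begin{proof}
Extend $f$ affinely to $\Pc_m$. Fix a free ultrafilter on $\N$ and define $\Psi$ by the limit along it,
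\[\Psi^*c(\mu)=\lim_N\int F_N^*c\;d f(\mu)^{\otimes N}.\]
Let $\mu$ be an $m$-simplex, supported on the spheres with indices in a finite set $A$, and let $\nu=f(\mu)$. For $\nu^{\otimes N}$ the functions $u_i(x_t)$ with different $t$ are uncorrelated. Hence $\int|u_i^{(N)}-\int u_i\,d\nu|\,d\nu^{\otimes N}\leq\|u\|/\sqrt N$, and so
\[\limsup_N\int\|u^{(N)}-\bar\omega(\mu)\|_1\,d\nu^{\otimes N}\leq\sum_{i\in A}\Big|\int u_i\,d\nu-\bar\omega_i(\mu)\Big|+\int\sum_{i\notin A}|u_i|\,d\nu.\]
For fixed $A$ the right side is convex in $\mu$. At a point mass in the support of $\mu$ it is at most $\eps$: by (1) if the simplex is non-degenerate, and by normalization otherwise. Together with (2) this bounds $\dev_\Psi(U,\bar\omega)$ by $2\eps$.

Now let $c_N=F_N^*c$ satisfy \eqref{eq:order}. Since products of means are affine in each factor,
\[\int c_{N,T}\,df(\mu)^{\otimes N}=\int\xi_{N,T}\,d\mu^{\otimes|T|},\]
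where $\xi_{N,T}(y)=\int c_{N,T}\,d\big(f(y_1)\otimes\dots\otimes f(y_{|T|})\big)$ is a cocycle on $(Y_m)^{|T|}$. Add dummy variables and sum over $T$. The result is a cocycle $\xi_N$ on $(Y_m)^k$ of norm at most $C$. Let $\xi$ be the pointwise limit of the $\xi_N$ along the ultrafilter. As $\mu$ is finitely supported, $\Psi^*c(\mu)=\int\xi\,d\mu^{\otimes k}$.
\end{proof}

The next lemma shows that the output of $\Theta$ contains the model of the next degree. This is what allows us to iterate.

\begin{lemma}\label{lem:step}
For every type $\omega$ of degree $m$ there are a type $\omega'$ of degree $m+1$ and a random map $\Sigma\colon\Pc_{m+1}\rto\Pc_m$ such that $\dev_\Sigma(\Theta\bar\omega,\bar\omega')=0$ and $\Sigma^*$ takes polynomial cocycles to polynomial cocycles.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:nontrivial} and~\ref{lem:spheres} there is a simplicial map $f_0\colon S^{m+1}\to\M(\Pc_m)$ such that $\omega'=f_0^*\vartheta_\omega$ is a type. Let $K=\bigvee_{j\in\N}\Pc_m$, and let $u_j$ equal $\vartheta_\omega$ on the $j$-th summand and zero elsewhere. Using $f_0$ on every summand gives a map $f\colon Y_{m+1}\to\M(K)$ that satisfies assumption (1) of Lemma~\ref{lem:sampling} with $\eps=0$.

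Choose injections $\iota_{j,t}\colon\N\to I_j$, for $j,t\in\N$, with pairwise disjoint images. Each of them relabels the spheres and so induces a pointed map $\Pc_m\to\Pc_m$. For fixed $t$ these maps combine to $\iota_t\colon K\to\Pc_m$. Define the simplicial map
\[F_N\colon K^N\to\Pc_m,\qquad F_N(x)=\frac1N\sum_{t=1}^N\iota_t(x_t).\]
If $t\leq N$ and $x_t$ lies in the $j$-th summand, the coordinate of $\bar\omega(F_N(x))$ with index $\iota_{j,t}(i)$ is $\frac1N\bar\omega_i(x_t)$. All other coordinates vanish. By homogeneity of $\theta$ we get $F_N^*\Theta(\bar\omega)=u^{(N)}$, which is assumption (2) with $\eps=0$.

If $c(\mu)=\int\xi\,d\mu^{\otimes k}$ is polynomial, then
\[F_N^*c(x)=N^{-k}\sum_{t_1,\dots,t_k}\int\xi\;d\big(\iota_{t_1}(x_{t_1})\otimes\dots\otimes\iota_{t_k}(x_{t_k})\big)\]
has finite order. Now apply Lemma~\ref{lem:sampling}.
\end{proof}

\section{Proof of the main results}

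Both theorems will follow from one criterion. For a group $\Lambda$ let $\Pi_N$ be the free group on the symbols $(t,\lambda)$ with $1\leq t\leq N$ and $\lambda\in\Lambda$. Let $\phi_t\colon\Pi_N\to\Lambda$ send $(t,\lambda)$ to $\lambda$ and $(t',\lambda)$ to $1$ for $t'\neq t$. For $T\subset\{1,\dots,N\}$ let $r_T$ be the retraction of $\Pi_N$ that kills the symbols with $t\notin T$.

Given homomorphisms $\alpha_N\colon\Pi_N\to H$, we call a bounded cocycle $c$ on $H$ \emph{local} if $c_N=\alpha_N^*c$ satisfies \eqref{eq:order} for some $k$, $C$ and cocycles $c_{N,T}$ on $\Pi_N$ with $c_{N,T}=r_T^*c_{N,T}$. Local cocycles form a vector space.

\begin{lemma}\label{lem:criterion}
Let an $\ell^1$-family of degree $m$ on $\Lambda$ be given, and let $d>m$. There are a subfamily $u$ and constants $\eps,\kappa>0$ with the following property. Let $H$ be a group with homomorphisms $\alpha_N\colon\Pi_N\to H$, and let $U$ be an $\ell^1$-cocycle of degree $m$ on $H$ with
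\begin{equation}\label{eq:approx}
\limsup_N\Big\|\alpha_N^*U-\frac1N\sum_t\phi_t^*u\Big\|\leq\eps.
\end{equation}
Then the exact $d$-cocycles $c_a(U)=\sum_ja_j(\Theta^{d-m}U)_j$ satisfy
\[\|[c_a(U)-c]\|\geq\kappa\|a\|_\infty\qquad\text{for all $a\in\ell^\infty$ and all local $d$-cocycles $c$.}\]
\end{lemma}
\begin{proof}
\textbf{1) The constants.}
Denote the given family by $u$, and apply Lemma~\ref{lem:spheres} to each $u_i$ to obtain maps $f_i\colon S^m\to\M(B\Lambda)$. After passing to a subfamily, the cochains $f_i^*u_i$ converge to a type $\omega^m$. Lemma~\ref{lem:step} gives further types $\omega^{m+1},\dots,\omega^{d-1}$ and random maps $\Sigma_p\colon\Pc_{p+1}\rto\Pc_p$ for $m\leq p<d-1$. Put $\omega=\omega^{d-1}$ and $\kappa=\kappa_\omega/2$.

Suppose that $\Psi_m\colon\Pc_m\rto BH$ satisfies $\dev_{\Psi_m}(U,\bar\omega^m)\leq2\eps$, and put $\Psi_{p+1}=\Psi_p\circ\Sigma_p$. Then
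\[\dev_{\Psi_{p+1}}\big(\Theta^{p+1-m}U,\bar\omega^{p+1}\big)\leq\dev_{\Psi_p}\big(\Theta^{p+1-m}U,\Theta\bar\omega^p\big).\]
Alternating this inequality with Lemma~\ref{lem:theta}(3), we find $\eps>0$, depending only on the types, for which $\Psi=\Psi_{d-1}$ satisfies
\begin{equation}\label{eq:final}
\dev_\Psi\big(\Theta^{d-m}U,\Theta\bar\omega\big)\leq\kappa.
\end{equation}

\textbf{2) The subfamily.}
The set functions
\[\nu_i(A)=\sum_{\pm}\int\sum_{i'\in A}|u_{i'}|\;df_i(\sigma_\pm),\qquad A\subset\N,\]
are positive, finitely additive and uniformly bounded. For any such sequence, Rosenthal's lemma (\cite{Rosenthal}, \cite[Lemma I.4.1]{DU}) provides an infinite set $A$ with $\nu_i(A\setminus\{i\})<\eps/2$ for all $i\in A$. Removing finitely many indices, we also have $\|f_i^*u_i-\omega^m\|<\eps/2$ for $i\in A$. Replace $u$ by the subfamily indexed by $A$. The corresponding $f_i$ combine to a map $f\colon Y_m\to\M(B\Lambda)$ that satisfies assumption (1) of Lemma~\ref{lem:sampling}.

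\textbf{3) The estimate.}
Apply Theorem~\ref{thm:MZ} to the epimorphism $(\phi_t)_t\colon\Pi_N\to\Lambda^N$, and compose with $\alpha_N$. This gives $F_N\colon(B\Lambda)^N\rto BH$. Since the means $s(\gamma)$ are concentrated on the fibers, \eqref{eq:approx} implies assumption (2) of Lemma~\ref{lem:sampling}.

An element $\gamma=(\lambda_t)_t$ of $\Lambda^N$ has the lift $\tilde\gamma=(1,\lambda_1)\cdots(N,\lambda_N)$. The mean
\[(r_T)_*s(\gamma)=(r_T)_*e*r_T(\tilde\gamma)*(r_T)_*e\]
therefore depends only on the $\lambda_t$ with $t\in T$. It follows that $(F_N^*c)_N$ has finite order for every local $c$. Lemma~\ref{lem:sampling} now yields a map $\Psi_m$ as in Step 1, such that $\Psi_m^*c$ is polynomial. By Lemma~\ref{lem:step}, $\Psi^*c$ is polynomial too.

Fix $j$, and let $\iota\colon\Pc_{d-1}\to\Pc_{d-1}$ be induced by a bijection $\N\to I_j$. The $j$-th coordinate of $\iota^*\Theta\bar\omega$ is $\vartheta_\omega$, and the others vanish. Thus \eqref{eq:final} gives $\|\iota^*\Psi^*c_a(U)-a_j\vartheta_\omega\|\leq\kappa\|a\|_\infty$. Since $\iota^*\Psi^*c$ is polynomial, Lemma~\ref{lem:nontrivial} implies
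\[\|[c_a(U)-c]\|\geq2\kappa|a_j|-\kappa\|a\|_\infty.\]
Take the supremum over $j$. Exactness holds by Lemma~\ref{lem:theta}(2).
\end{proof}

We now construct the homomorphisms $\alpha_N$. We use Moser's theorem \cite{Moser,Banyaga} in this form: two smooth positive densities on a connected manifold that have the same finite mass and agree outside a compact set are related by a compactly supported isotopy. It has the following consequence.

\begin{itemize}
\item[(M)] Let $W\subset\Int M$ be open and $R\subset W$ compact, with $W\setminus R$ connected. A compactly supported diffeomorphism of $W$ that preserves volume near $R$ can be made volume-preserving by precomposing with an isotopy compactly supported in $W\setminus R$.
\end{itemize}

Let $W\subset\Int M$ be connected and open. For each $N$ choose disjoint smooth closed balls $B_1,\dots,B_N\subset W$ of equal volume, whose total volume tends to $\vol(W)$ as $N\to\infty$. They can be chosen inside any given open subset of full measure in $W$: nearly fill that subset with finitely many disjoint coordinate cubes, cut the cubes into slabs, and nearly fill each slab with a ball.

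A \emph{push of $B_t$} is a volume-preserving diffeomorphism that is the identity on $B_t$, together with an isotopy to it from the identity that has compact support in $W\setminus\bigcup_{t'\neq t}B_{t'}$. Every push belongs to $G$.

\begin{lemma}\label{lem:push}
Every orientation-preserving loop in $W$ based in $B_t$ is traced out, up to homotopy in $W$, by a push of $B_t$. If each $\alpha_N$ sends every symbol $(t,\lambda)$ to a push of $B_t$, then every cocycle $\tr_k(c)$ is local.
\end{lemma}
\begin{proof}
Since $\dim M\geq2$, the loop can be moved off the other balls. Extend it to an ambient isotopy. Its end map preserves the orientation at the base point, so by uniqueness of disk embeddings we can make it the identity near $B_t$. Then apply (M).

Let $x\in C_k$ have no coordinate in $W\setminus\bigcup_tB_t$, and let $T(x)$ be the set of those $t$ for which $B_t$ contains a coordinate of $x$. All pushes fix $x$, so $\gamma_x=\gamma(\alpha_N(\cdot),x)$ is a homomorphism $\Pi_N\to\Gamma_k$. For $t\notin T(x)$ the whole isotopy of a push of $B_t$ fixes $x$. Hence $\gamma_x=\gamma_x\circ r_{T(x)}$. Put
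\[c_{N,T}=\int_{\{x\,:\,T(x)=T\}}\gamma_x^*c\;dx.\]
These cocycles vanish for $|T|>k$, and their norms sum to at most $\|c\|$. The excluded configurations have measure at most $k\,\vol(W\setminus\bigcup_tB_t)$, which tends to zero.
\end{proof}

To handle cup products we need a quantitative version of the commuting conjugates argument, used for quasimorphisms in \cite{Kotschick}.

\begin{lemma}\label{lem:conjugates}
For every $d$ there is $c_d>0$ with the following property. If a subgroup $H\leq G$ has $dn$ pairwise commuting conjugates, then $\|\xi|_H\|\leq c_d\|\xi\|/n$ for all $\xi\in\Hb^p(G)$ with $1\leq p\leq d$.
\end{lemma}
\begin{proof}
Let $\rho_1,\dots,\rho_{dn}\colon H\to G$ be the conjugations, and put $\xi_S=(\prod_{j\in S}\rho_j)^*\xi$ for $S\subset\{1,\dots,dn\}$. We claim that
\[\zeta_S=\sum_{T\subset S}(-1)^{|S\setminus T|}\xi_T\]
vanishes for $|S|>d$. The corresponding sum of chain maps factors through the operator $\prod_{j\in S}(1-e_j)$ on the chains of $H^S$, where $e_j$ is induced by killing the $j$-th coordinate. Under the Eilenberg--Zilber equivalence this operator becomes a tensor product of $|S|$ chain maps, each of which is zero in degree zero. It is therefore boundedly homotopic to a map that vanishes in degrees below $|S|$. This proves the claim.

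By M\"obius inversion, $\xi_S=\sum_{T\subset S,\,|T|\leq d}\zeta_T$. So the average $P(k)$ of the $\xi_S$ with $|S|=k$ is a polynomial in $k$ of degree at most $d$. It satisfies $P(0)=0$, $P(1)=\xi|_H$ and $\|P(k)\|\leq\|\xi\|$ for integers $0\leq k\leq dn$. With the Lagrange polynomials $L_0,\dots,L_d$ for the nodes $0,\dots,d$ we have
\[P(1)=\sum_{j=1}^dL_j(1/n)P(jn).\]
The lemma follows because $L_j(0)=0$ for $j\geq1$.
\end{proof}

\begin{theorem}\label{thm:M}
Assume that $\dim M\geq3$ and that $\pi_1(M)$ has an $\ell^1$-family of degree $m$. Then $\EHbr^d(G)$ contains $\ell^\infty$ modulo $T^d+D^d$ for every $d>m$. In particular, this holds for all $d\geq3$ if $\pi_1(M)$ surjects onto $\F_2$.
\end{theorem}
\begin{proof}
\textbf{1) The classes.}
The family descends to $\Gamma_1$. It restricts to a family on the image $\Lambda\leq\Gamma_1$ of the orientation-preserving loops, which has index at most $2$. Let $u,\eps,\kappa$ be given by Lemma~\ref{lem:criterion} for $\Lambda$, and regard the subfamily $u$ as defined on $\Gamma_1$. Triangulate $M$, and choose the section $x\mapsto\hat x$ continuous on every open top-dimensional simplex. Put $U=\tr_1(u)$ and $J(a)=[c_a(U)]$. This is a bounded linear map $\ell^\infty\to\EHbr^d(G)$.

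\textbf{2) Transferred classes.}
Let $W\subset\Int M$ be a connected open set such that $\pi_1(W)\to\pi_1(M)$ is onto. Let $G_W$ consist of the elements of $G$ that are the identity outside $W$. Choose the balls $B_t\subset W$ inside the open top-dimensional simplices, so that the section lifts $B_t$ to a single sheet $\hat B_t$. By Lemma~\ref{lem:push} we can let $\alpha_N(t,\lambda)\in G_W$ be a push of $B_t$ whose lift moves $\hat B_t$ to $\lambda\hat B_t$.

Then $\gamma_x=\phi_t$ for $x\in B_t$, and $\gamma_x$ is trivial for $x\notin W$. Consequently
\[\Big\|\alpha_N^*U-\frac{\vol(W)}N\sum_t\phi_t^*u\Big\|\to0.\]
Apply Lemma~\ref{lem:criterion} to $H=G_W$ and the cocycle $U/\vol(W)$. By the homogeneity of $\Theta$ and Lemma~\ref{lem:push},
\begin{equation}\label{eq:W}
\big\|(J(a)-\tau)|_{G_W}\big\|\geq\kappa\,\vol(W)\,\|a\|_\infty\qquad\text{for all }\tau\in T^d.
\end{equation}

\textbf{3) Cup products.}
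Choose an embedded connected finite graph in $\Int M$ that carries $\pi_1(M)$, and fix $n$. Since $\dim M\geq3$, general position gives diffeomorphisms $f_1=\mathrm{id},f_2,\dots,f_{dn}$ that move the graph to pairwise disjoint positions and are isotopic to the identity with compact support in $\Int M$. For a thin closed regular neighborhood $R$ of the graph, the sets $f_j(R)$ are still disjoint.

There is a smooth positive density of mass $1$, equal to $\vol$ near $\partial M$, that gives $R$ the mass $1/(2dn)$ and is preserved near $R$ by every $f_j$. After transporting $R$ and the $f_j$ by Moser's theorem, we may assume that this density is $\vol$. The complement of $R$ is connected, so by (M) we may also assume that $f_j\in G$. Thus for $W=\Int R$ the group $G_W$ has $dn$ pairwise commuting conjugates.

Let $\xi=J(a)-\tau-\pi$ with $\tau\in T^d$ and $\pi\in D^d$. By Lemma~\ref{lem:conjugates} we have $\|\xi|_{G_W}\|\leq c_d\|\xi\|/n$. The same lemma, applied to both factors of each of the finitely many products in $\pi$, gives $\|\pi|_{G_W}\|=O(n^{-2})$. With \eqref{eq:W} we obtain
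\[\frac{\kappa\|a\|_\infty}{2dn}\leq\frac{c_d\|\xi\|}n+O(n^{-2}).\]
Multiplying by $n$ and letting $n\to\infty$ gives $\|\xi\|\geq\kappa\|a\|_\infty/(2dc_d)$. The last assertion of the theorem follows from Lemma~\ref{lem:families}(b).
\end{proof}

\begin{theorem}\label{thm:S}
If $M$ is an orientable surface, then $\EHbr^d(G)$ contains $\ell^\infty$ modulo $T^d$ for every $d\geq3$. In particular, this holds for $G=\Diff_\vol(\disk,\partial\disk)$.
\end{theorem}
\begin{proof}
If $\chi(M)<0$, then $\pi_1(M)$ surjects onto $\F_2$. Steps 1 and 2 of the previous proof apply in dimension $2$, and \eqref{eq:W} with $W=\Int M$ is the claim. So let $M$ be the disk, the sphere, the annulus or the torus. Put $r=\chi(M)+1$ and $k=r+1$.

\textbf{1) The classes.}
In each of these four cases, the pure braid group $\pi_1(C_k)$ is the product of its center and the subgroup in which the last point moves around $r$ fixed points. This subgroup is the fundamental group of the $r$-punctured surface and is free of rank two (see \cite[Sections 4 and 5]{Kimura}). We identify it with $\Lambda=\Gamma_k$.

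Let $\widehat\Gamma$ be the full braid group on $k$ strands modulo the center of $\pi_1(C_k)$. It contains $\Lambda$ with finite index, so it is non-elementary hyperbolic. Lemma~\ref{lem:families}(c) gives a family $\delta q$ on $\widehat\Gamma$ with $q$ homogeneous. Its restriction to $\Lambda$ is a family that is invariant under conjugation by $\widehat\Gamma$ and vanishes on commuting pairs. The subfamily $u$ given by Lemma~\ref{lem:criterion} has the same properties. Let $\eps,\kappa$ be the constants of that lemma, and put $U=\tr_k(u)$ and $J(a)=[c_a(U)]$.

\textbf{2) The homomorphisms.}
Let $\eta>0$ be small. Choose disjoint closed disks $D_1,\dots,D_r\subset\Int M$, each of area $v=(1-\eta)/r$. Their complement $W$ in $\Int M$ has area $\eta$, and $\pi_1(W)\cong\Lambda$. Choose the balls $B_t\subset W$ as before. By Lemma~\ref{lem:push} we can choose pushes $\alpha_N(t,\lambda)$ so that, for $x\in D_1\times\dots\times D_r\times B_t$, the homomorphism $\gamma_x$ equals $\phi_t$ up to an inner automorphism of $\Lambda$.

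\textbf{3) The estimate.}
We sort the configurations $x\in C_k$ by their contribution to $\alpha_N^*U$.
\begin{itemize}
\item If no coordinate lies in $W$, then $\gamma_x$ is trivial and the contribution is zero.
\item Suppose that one coordinate lies in $B_t$ and that each $D_j$ contains one of the others. Then $\gamma_x$ and $\phi_t$ differ by conjugation in $\widehat\Gamma$, so $\gamma_x^*u=\phi_t^*u$. These configurations have measure $k!\,v^r\vol(B_t)$.
\item Suppose that one coordinate lies in $B_t$ and that the others occupy fewer than $r$ of the disks $D_j$. The complement of the occupied disks has non-negative Euler characteristic and hence an abelian fundamental group. So $\gamma_x$ has abelian image, and $\gamma_x^*u=0$.
\item The remaining configurations have two coordinates in $W$, or one in $W\setminus\bigcup_tB_t$. Their measure is at most $\binom k2\eta^2+o(1)$ as $N\to\infty$.
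\end{itemize}
With $\lambda_\eta=k!\,v^r\eta$ it follows that
\[\limsup_N\Big\|\frac{\alpha_N^*U}{\lambda_\eta}-\frac1N\sum_t\phi_t^*u\Big\|\leq\binom k2\frac{\eta\,\|u\|}{k!\,v^r}.\]
Fix $\eta$ so small that the right side is at most $\eps$. Apply Lemma~\ref{lem:criterion} to $U/\lambda_\eta$. By Lemma~\ref{lem:push}, transfers from any number of strands are local. Hence $\|J(a)-\tau\|\geq\kappa\lambda_\eta\|a\|_\infty$ for all $\tau\in T^d$.
\end{proof}

\begin{remark}
Theorem~\ref{thm:S} also holds for the group of Hamiltonian diffeomorphisms with compact support in $\Int M$. That group is normal in $\Diff_{\vol,0}(M,\partial M)$ with abelian quotient, so restriction to it is isometric, and its transferred classes are restrictions of transferred classes.
\end{remark}

\begin{remark}
We have not computed the quotient of $\Hbr^d(G)$ by the closure of $T^d$, and two further questions remain. Nitsche defines a transfer for every left-cofinite coupling of $G$ with a countable group, whereas we treat only the couplings given by configuration spaces. Also, we do not know whether $\dim\Hb^m(\pi_1(M))=\infty$ alone forces $\Hb^d(G)$ to be infinite-dimensional for all large $d$. Our construction depends on the space $\ell^1$; by \cite{Kalton}, Ribe's extension has no analog for Hilbert space.
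\end{remark}

\begin{thebibliography}{99}

\bibitem{Banyaga} A. Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord}, Enseign. Math. (2) \textbf{20} (1974), 127--131.

\bibitem{Bra} M. Brandenbursky, \emph{Bounded cohomology of transformation groups in all degrees}, arXiv:2610.11327.

\bibitem{BM} M. Brandenbursky and M. Marcinkowski, \emph{Bounded cohomology of transformation groups}, Math. Ann. \textbf{382} (2022); arXiv:1902.11067.

\bibitem{CCCFG} F. Cabello S\'anchez, J. M. F. Castillo, W. H. G. Corr\^ea, V. Ferenczi and R. Garc\'ia, \emph{On the $\mathrm{Ext}^2$-problem for Hilbert spaces}, arXiv:1908.06529.

\bibitem{DGO} F. Dahmani, V. Guirardel and D. Osin, \emph{Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. \textbf{245} (2017), no. 1156.

\bibitem{DU} J. Diestel and J. J. Uhl, \emph{Vector measures}, Math. Surveys 15, Amer. Math. Soc., 1977.

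\bibitem{Frigerio} R. Frigerio, \emph{Bounded cohomology of discrete groups}, Math. Surveys Monogr. 227, Amer. Math. Soc., 2017.

\bibitem{GG} J.-M. Gambaudo and \'E. Ghys, \emph{Commutators and diffeomorphisms of surfaces}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 1591--1617.

\bibitem{HO} M. Hull and D. Osin, \emph{Induced quasicocycles on groups with hyperbolically embedded subgroups}, Algebr. Geom. Topol. \textbf{13} (2013), 2635--2665.

\bibitem{Kalton} N. J. Kalton, \emph{The three space problem for locally bounded $F$-spaces}, Compositio Math. \textbf{37} (1978), 243--276.

\bibitem{Kimura} M. Kimura, \emph{Gambaudo--Ghys construction on bounded cohomology}, arXiv:2009.00124.

\bibitem{Kotschick} D. Kotschick, \emph{Stable length in stable groups}, in: Groups of diffeomorphisms, Adv. Stud. Pure Math. 52, Math. Soc. Japan, 2008, 401--413.

\bibitem{MZ} N. Monod and Z. Zhou, \emph{Johnson's dimension problem, bounded cohomology of free groups, and a convex splitting}, arXiv:2612.34396.

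\bibitem{Moser} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. \textbf{120} (1965), 286--294.

\bibitem{Nitsche} M. Nitsche, \emph{Higher-degree bounded cohomology of transformation groups}, arXiv:2105.08698.

\bibitem{Osin} D. Osin, \emph{Acylindrically hyperbolic groups}, Trans. Amer. Math. Soc. \textbf{368} (2016), 851--888.

\bibitem{Ribe} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. \textbf{73} (1979), 351--355.

\bibitem{Rolli} P. Rolli, \emph{Split quasicocycles}, arXiv:1305.0095.

\bibitem{Rosenthal} H. P. Rosenthal, \emph{On relatively disjoint families of measures, with some applications to Banach space theory}, Studia Math. \textbf{37} (1970), 13--36.

\end{thebibliography}
\end{document}
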